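\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Eigenfunction bounds for fractional Schr\"odinger operators]
{A short proof of the $L^p$ eigenfunction bounds for fractional Schr\"odinger operators on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quasimode and spectral cluster estimates of Huang, Sire and Zhang for $(-\Delta_g)^{\al/2}+V$ on a closed manifold, with $V$ critically singular. The uniform resolvent bound behind these estimates is obtained by telescoping the resolvent in the imaginary part of the spectral parameter. Each difference is bounded once by Sogge's cluster estimate and once by the size of the Euclidean Green function, and the two bounds are interpolated. No further oscillatory integral estimate, no microlocal analysis and no heat kernel bound for the perturbed operator is needed. One argument covers all dimensions $n\ge2$.
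\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huang, Sire and Zhang \cite{HSZ} proved sharp quasimode and eigenfunction estimates for the fractional Schr\"odinger operator
\[
H_V=(-\Delta_g)^{\al/2}+V,\qquad \tfrac{2n}{n+1}<\al<2,
\]
on a smooth, closed, connected Riemannian manifold $(M,g)$ of dimension $n\ge2$. The power is defined by the spectral theorem, and $V$ is a real-valued potential in the scaling-critical space $L^{n/\al}(M)$. Their results extend those of Sogge \cite{Sogge} for $V=0$ and of Blair, Sire and Sogge \cite{BSS} for $\al=2$. The purpose of this article is to prove them in a simpler way.

The main difficulty is a bound for the free resolvent $((-\Delta_g)^{\al/2}-(\la+i)^\al)^{-1}$ from $L^q$ to $L^p$, with $\frac1q-\frac1p=\frac\al n$, that is uniform in $\la$. Adding up Sogge's estimates over unit spectral intervals loses a factor $\log\la$, which a critical potential cannot absorb. In \cite{HSZ} this loss is avoided by means of an integral formula for the fractional resolvent, the Hadamard parametrix for the wave equation and the Carleson--Sj\"olin theorem. Large exponents are then reached through heat kernel bounds for $H_V$, and surfaces require a separate argument.

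Parts of that proof have since been shortened. For $\al=2$, Blair, Huang, Sire and Sogge \cite{BHSS} replaced the localization to small balls by a splitting of $V$ into a bounded part and a small part, taking the free resolvent estimates of \cite{DKS,BSSY} as given. Cuenin \cite{Cuenin} deduced the fractional resolvent estimate from Sogge's theorem, and with it the cluster bounds for $H_V$ when $p\le\frac{2n}{n-\al}$; see also Stefanescu \cite{Stef}. His method localizes in phase space, reduces to a first order evolution equation and applies the Christ--Kiselev lemma. For larger $p$ he refers to the heat kernel argument of \cite{HSZ}.

We remove the logarithm by more elementary means. After rescaling to unit frequency, let $G_\eps$ be the resolvent of the Laplacian at $(1+i\eps)^2$. Up to a harmless term, $G_{1/\la}$ is the sum of the differences $G_\eps-G_{2\eps}$ over dyadic $\eps\in[1/\la,1)$. The resolvent identity and Sogge's theorem bound each difference by a constant. On the other hand, a difference applied to a point mass is the corresponding Euclidean function of the geodesic distance, up to an error which Sogge's theorem again controls. This gives a summable bound, and interpolation finishes the proof. The Euclidean function and the error are estimated only in absolute value. The fractional resolvent is reduced to $G_{1/\la}$ by matching a residue, and the heat kernel of $H_V$ is replaced by an absorption argument in $L^\infty$.

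To state the results we need the following class of potentials.

\begin{definition}
A function $V$ belongs to the Kato class $\mathcal K_\al(M)$ if
\begin{equation}\label{kato}
\lim_{\rho\downarrow0}\ \sup_{x\in M}\int_{d_g(x,y)<\rho}d_g(x,y)^{\al-n}|V(y)|\,dy=0 ,
\end{equation}
where $d_g$ is the geodesic distance.
\end{definition}

Sogge's exponent is
\[
\sigma(p)=\max\big(n(\tfrac12-\tfrac1p)-\tfrac12,\ \tfrac{n-1}2(\tfrac12-\tfrac1p)\big).
\]

\begin{theorem}\label{thm1}
Let $n\ge2$, $\frac{2n}{n+1}<\al<2$ and $V\in L^{n/\al}(M)$. Suppose that
\begin{equation}\label{range}
2\le p<\infty,\qquad \tfrac12-\tfrac1p\le\tfrac\al n .
\end{equation}
Then for $\la\ge1$ and $u\in\Dom(H_V)$,
\begin{equation}\label{qm}
\|u\|_{L^p(M)}\le C\la^{1-\al+\sigma(p)}\big\|(H_V-(\la+i)^\al)u\big\|_{L^2(M)},
\end{equation}
with $C$ independent of $\la$ and $u$.
\end{theorem}

Condition \eqref{range} allows every finite $p\ge2$ when $n=2,3$. When $n\ge4$ it reads $2\le p\le\frac{2n}{n-2\al}$.

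\begin{theorem}\label{thm2}
Let $n\ge2$, $\frac{2n}{n+1}<\al<2$ and $V\in L^{n/\al}(M)\cap\mathcal K_\al(M)$. Put $R_\la=\one_{[(2\la)^\al,\infty)}(H_V)$. If $2\le p\le\infty$ and $N>n/2$, then for $\la\ge1$ and $u\in\Dom(H_V)$,
\begin{multline}\label{qm2}
\|u\|_{L^p(M)}\le C\la^{1-\al+\sigma(p)}\big\|(H_V-(\la+i)^\al)u\big\|_{L^2(M)}\\
+C\la^{-N+n(\frac12-\frac1p)}\big\|(I+H_V)^{N/\al}R_\la u\big\|_{L^2(M)} .
\end{multline}
If $n=2$ or $3$, then \eqref{qm} also holds for $p=\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm2}, the projections $\chi^V_\la=\one_{[\la^\al,(\la+1)^\al]}(H_V)$ satisfy
\[
\|\chi_\la^Vf\|_{L^p(M)}\le C(1+\la)^{\sigma(p)}\|f\|_{L^2(M)},\qquad 2\le p\le\infty,\quad\la\ge0 .
\]
Moreover, if $e_\la$ and $Ve_\la$ are integrable and $((-\Delta_g)^{\al/2}+V)e_\la=\la^\al e_\la$ as distributions, then $\|e_\la\|_{L^p(M)}\le C(1+\la)^{\sigma(p)}\|e_\la\|_{L^2(M)}$.
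\end{corollary}

\begin{remark}
These statements contain the main results of \cite{HSZ}, namely Theorems 2 and 3 and Corollary 1 there. For Theorem 2 of \cite{HSZ}, note that $V\in L^2(M)$ when $n\ge4$, so that $C^\infty(M)\subset\Dom(H_V)$. Without the Kato condition, \cite{HSZ} requires $n\ge4$ and $p<\frac{2n}{n+1-2\al}$. The wider range \eqref{range} is the analogue of the one found in \cite{BHSS} for $\al=2$. Unlike the method of \cite{Cuenin}, ours does not reach $\al=\frac{2n}{n+1}$, a value that is also excluded in \cite{HSZ}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Interpolation of dyadic pieces goes back to Tomas \cite{Tomas}. Bourgain, Shao, Sogge and Yao \cite{BSSY} combined cluster estimates with kernel bounds, which they derived from the wave parametrix by stationary phase. The transplanted Green function is the first term of the Hadamard parametrix of \cite{Sogge,DKS}, with its amplitude omitted. The splitting of $V$ is as in \cite{BHSS}, and the division into low and high frequencies in Section \ref{sec5} is as in \cite{BSS,HSZ}. The use of the Kato condition as a smallness condition on $L^\infty$ is classical \cite{Simon}. Our main contribution is the proof of Proposition \ref{prop1}.
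\end{remark}

Section \ref{sec2} lists the quoted facts and decomposes the fractional resolvent. The resolvent bounds are proved in Section \ref{sec3}. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{sec5}.

We write $X\ls Y$ if $X\le CY$, where $C$ may depend on $(M,g)$, $\al$ and the exponents, and in Sections \ref{sec4} and \ref{sec5} also on $V$. It never depends on $\la$ or $\eps$. We put
\[
P=\sqrt{-\Delta_g},\qquad z=(\la+i)^\al,\qquad p_c=\tfrac{2(n+1)}{n-1},\qquad p_0=\tfrac{2n}{n-\al},
\]
and $p'$ is the exponent conjugate to $p$. The assumption on $\al$ gives $\al>1$ and $p_c<p_0<\infty$. Note that $\frac1{p_0'}-\frac1{p_0}=\frac\al n$, that $\sigma(p_c)=\frac1{p_c}$, and that $\sigma(p)=\frac{n-1}2-\frac np$ for $p\ge p_c$.

\section{Preliminary results}\label{sec2}

\subsection{Estimates for the free operator}
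Apart from the asymptotics of Hankel functions, we quote three estimates. The first is Sogge's theorem \cite{Sogge} at the single exponent $p_c$: if $\chi_k=\one_{[k-1,k)}(P)$, then
\begin{equation}\label{sogge}
\|\chi_k\|_{L^2(M)\to L^{p_c}(M)}\ls k^{1/p_c},\qquad k=1,2,\dots
\end{equation}
The second is the Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{L^p(M)}\ls\|(1+P)^{s_p}u\|_{L^2(M)},\qquad s_p=n(\tfrac12-\tfrac1p),\quad 2\le p<\infty .
\end{equation}
The third is the bound for the free heat kernel \cite[Theorems 2.5 and 4.2]{GG},
\begin{equation}\label{heat}
|e^{-tP^\al}(x,y)|\ls\min\big(t^{-n/\al},\ t\,d_g(x,y)^{-n-\al}\big),\qquad 0<t\le1 .
\end{equation}
By Young's inequality it implies
\begin{equation}\label{heat2}
\|e^{-tP^\al}\|_{L^q(M)\to L^p(M)}\ls t^{-\frac n\al(\frac1q-\frac1p)},\qquad 0<t\le1,\quad 1\le q\le p\le\infty .
\end{equation}
Functions of $P$ act on distributions through the eigenfunction expansion.

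\subsection{Self-adjointness}
Cutting $V\in L^{n/\al}(M)$ at a large height, we can write
\begin{equation}\label{split}
V=V_1+V_2,\qquad V_1\in L^\infty(M),\qquad \|V_2\|_{L^{n/\al}(M)}\ \text{as small as we wish}.
\end{equation}
H\"older's inequality gives
\[
\int_M|V||u|^2\,dx\le\|V_1\|_{L^\infty(M)}\|u\|_{L^2(M)}^2+\|V_2\|_{L^{n/\al}(M)}\|u\|^2_{L^{p_0}(M)} .
\]
Since $s_{p_0}=\al/2$, it follows from \eqref{sob} that $V$ is form bounded with respect to $P^\al$, with relative bound zero. By the KLMN theorem \cite[Theorem X.17]{RS}, the form sum $H_V$ is self-adjoint and bounded below, and
\[
\Dom(H_V)=\{u\in H^{\al/2}(M):P^\al u+Vu\in L^2(M)\}.
\]
Its spectrum is discrete, because the form domain $H^{\al/2}(M)$ embeds compactly in $L^2(M)$. Every $u\in\Dom(H_V)$ satisfies $u\in L^{p_0}(M)$ and $Vu\in L^{p_0'}(M)$.

\subsection{Rescaling and decomposition of the resolvent}
Fix $\la\ge1$ and put
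\[
h=\la^{-1},\qquad D=hP,\qquad A=e^{-D^\al}.
\]
Then $-D^2$ is the Laplacian of the metric $\la^2g$. \emph{Norms written without the letter $M$ refer to this metric:}
\[
\|u\|_p=\la^{n/p}\|u\|_{L^p(M)},\qquad \|T\|_{q\to p}=\la^{\frac np-\frac nq}\|T\|_{L^q(M)\to L^p(M)} .
\]
In this notation \eqref{sogge} and \eqref{heat2} give
\begin{align}
\|\chi_k\|_{2\to p_c}&\ls h^{1/2}(hk)^{1/p_c},\label{sogge2}\\
\|A\|_{q\to p}&\ls1,\qquad 1\le q\le p\le\infty.\label{A}
\end{align}
Since $1+P\le\la(1+D)$, \eqref{sob} gives $\|(1+D)^{-s_p}\|_{2\to p}\ls1$. Together with its dual, this shows that every multiplier with $|m(\tau)|\ls(1+\tau)^{-\al}$ on $[0,\infty)$ satisfies
\begin{equation}\label{mult}
\|m(D)\|_{q\to p}\ls1\qquad\text{if }\ 1<q\le2\le p<\infty,\quad\tfrac1q-\tfrac1p\le\tfrac\al n .
\end{equation}
Indeed $s_p+s_{q'}\le\al$, so $(1+D)^{s_p}m(D)(1+D)^{s_{q'}}$ is bounded on $L^2$.

For $h\le\eps\le2$ define
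\[
\zeta_\eps=1+i\eps,\qquad G_\eps=(D^2-\zeta_\eps^2)^{-1},\qquad K=(D^\al-\zeta_h^\al)^{-1}=\la^\al(P^\al-z)^{-1}.
\]
With the bounded constant $c_h=\frac2\al\zeta_h^{2-\al}e^{2\zeta_h^\al}$, we claim that
\begin{equation}\label{decomp}
K=c_hA^2G_h+E(D),\qquad |E(\tau)|\ls(1+\tau)^{-\al}\quad(\tau\ge0).
\end{equation}
Here
\[
E(\tau)=\frac1{\tau^\al-\zeta_h^\al}-\frac{c_he^{-2\tau^\al}}{\tau^2-\zeta_h^2}.
\]
On $[0,\frac12]\cup[3,\infty)$ both terms obey the claimed bound, since $1\le|\zeta_h|\le\sqrt2$. In the half-plane $\operatorname{Re}\tau>0$, where $\tau^\al$ is injective, the only singularity of either term is a simple pole at $\zeta_h$ with residue $\zeta_h^{1-\al}/\al$. So $E$ is holomorphic there. On the boundary of the rectangle $[\frac12,3]+i[-2,2]$ both terms are bounded uniformly in $h\in[0,1]$, by compactness. The maximum principle then bounds $E$ on $[\frac12,3]$, which proves \eqref{decomp}.

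\section{$L^q$--$L^p$ norms of the resolvents}\label{sec3}

The first estimate below is standard. The second is the one in which the logarithm has to be avoided.

\begin{proposition}\label{prop1}
We have
\begin{equation}\label{G2}
\|G_\eps\|_{2\to p_c}+\|G_\eps\|_{p_c'\to2}\ls\eps^{-1/2},\qquad h\le\eps\le2,
\end{equation}
and
\begin{equation}\label{Gq}
\|AG_h\|_{q\to p_c}\ls1,\qquad 1\le q<p_c' .
\end{equation}
\end{proposition}

\begin{proof}
If $h(k-1)\le\tau<hk$, then $|\tau+\zeta_\eps|\ge\max(1,hk)\ge(hk)^{1/p_c}$. Also $|\tau-\zeta_\eps|\gs|hk-1|+\eps$, because $\eps\ge h$. By \eqref{sogge2} and the Cauchy--Schwarz inequality,
\[
\|G_\eps f\|_{p_c}\ls\sum_{k\ge1}\frac{h^{1/2}\|\chi_kf\|_2}{|hk-1|+\eps}
\le\Big(\sum_{k\ge1}\frac h{(|hk-1|+\eps)^2}\Big)^{1/2}\|f\|_2\ls\eps^{-1/2}\|f\|_2 .
\]
The same computation applies to $G_\eps^*$, and \eqref{G2} follows by duality.

For $h\le\eps\le1$ put
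\[
T_\eps=A(G_\eps-G_{2\eps})=(\zeta_\eps^2-\zeta_{2\eps}^2)\,AG_\eps G_{2\eps}.
\]
Since $|\zeta_\eps^2-\zeta_{2\eps}^2|\ls\eps$, estimates \eqref{A} and \eqref{G2} give
\begin{equation}\label{T1}
\|T_\eps\|_{p_c'\to p_c}\ls\eps\cdot\eps^{-1/2}\cdot\eps^{-1/2}=1 .
\end{equation}
On $L^1$ there is a better bound.

\begin{lemma}\label{lem1}
For $h\le\eps\le1$ we have $\|T_\eps\|_{1\to p_c}\ls\eps^{1/p_c}+(h/\eps)^2$.
\end{lemma}

Assume the lemma for the moment. Define $\theta\in(0,1]$ by $\frac1q=\theta+\frac{1-\theta}{p_c'}$. By \eqref{T1} and the Riesz--Thorin theorem,
\[
\|T_\eps\|_{q\to p_c}\ls\eps^{\theta/p_c}+(h/\eps)^{2\theta}.
\]
Choose the integer $J\ge0$ with $1\le2^Jh<2$ and write
\[
AG_h=\sum_{j=0}^{J-1}T_{2^jh}+G_{2^Jh}A .
\]
The norms of the terms in the sum are dominated by two geometric series whose terms are at most $1$. The last term has norm at most $\|G_{2^Jh}\|_{2\to p_c}\|A\|_{q\to2}\ls1$. This proves \eqref{Gq}.
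\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
\emph{Step 1: the Euclidean Green function.} Let $\nu=\frac n2-1$ and $0<\eps\le2$. The decaying fundamental solution of $-\Delta-\zeta_\eps^2$ on $\mathbb R^n$ is $F_\eps(|x|)$, where
\[
F_\eps(r)=\zeta_\eps^{n-2}F(\zeta_\eps r),\qquad F(w)=\tfrac i4(2\pi w)^{-\nu}H^{(1)}_\nu(w).
\]
In particular,
\begin{equation}\label{ode}
F_\eps''+\tfrac{n-1}rF_\eps'+\zeta_\eps^2F_\eps=0,\qquad
\lim_{r\to0}|S^{n-1}|r^{n-1}F_\eps'(r)=-1,\qquad \lim_{r\to0}r^{n-1}F_\eps(r)=0 .
\end{equation}
We use the following facts from \cite[\S\S10.6, 10.7, 10.17]{NIST}. First, $(w^{-\nu}H_\nu^{(1)})'=-w^{-\nu}H^{(1)}_{\nu+1}$. Second, for fixed $\mu\ge0$ and $0\le\arg w\le\frac\pi2$, the function $H_\mu^{(1)}(w)$ is $O(|w|^{-\mu}\log\frac2{|w|})$ when $|w|\le1$, and $O(|w|^{-1/2}e^{-\operatorname{Im}w})$ when $|w|\ge1$. Since $\partial_\eps F_\eps=i\zeta_\eps^{-1}\big((n-2)F_\eps+rF_\eps'\big)$, these facts give
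\begin{equation}\label{Phi}
|F_\eps|+r|F_\eps'|+|\partial_\eps F_\eps|\ls\Phi_\eps(r):=
\begin{cases}r^{1-n},&0<r\le1,\\ r^{\frac{3-n}2}e^{-\eps r},&r>1.\end{cases}
\end{equation}

\emph{Step 2: transplanting it to $M$.} Fix $\delta>0$ smaller than the injectivity radius of $g$, and fix $\eta\in C_0^\infty((-\delta,\delta))$ equal to $1$ near $0$. Given $y\in M$, let $r=\la d_g(\cdot,y)$ be the distance to $y$ in the metric $\la^2g$, and put
\[
v_\eps=\eta(hr)F_\eps(r).
\]
In geodesic polar coordinates at $y$, the volume element of $g$ is $\Theta(s,\omega)s^{n-1}ds\,d\omega$. Here $\Theta(0,\omega)=1$, $\Theta\approx1$ and $\partial_s\Theta=O(s)$ for $s<\delta$, uniformly in $y$. So on $\{hr<\delta\}$ the volume element of $\la^2g$ is $\Theta(hr,\omega)r^{n-1}dr\,d\omega$, and on functions of $r$,
\[
-D^2=\partial_r^2+\tfrac{n-1}r\partial_r+b\,\partial_r,\qquad b=\partial_r\log\Theta(hr,\omega)=O(h^2r).
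\]
Apply Green's formula outside a small ball about $y$ and let its radius tend to zero. By \eqref{ode} we obtain
\begin{equation}\label{green}
(D^2-\zeta_\eps^2)v_\eps=\delta_y-w_\eps ,
\end{equation}
where $\delta_y$ is the Dirac mass for the metric $\la^2g$ and
\[
w_\eps=(2h\eta'+b\eta)F_\eps'+\big(h^2\eta''+\tfrac{n-1}rh\eta'+bh\eta'\big)F_\eps ,
\]
with $\eta$ and its derivatives evaluated at $hr$. On the support of $\eta'(hr)$ we have $hr\approx1$. Hence $|w_\eps|\ls h^2(r|F_\eps'|+|F_\eps|)$. By \eqref{Phi}, and because $\Phi_\eps$ is nonincreasing in $\eps$, we get for $\eps\le1$
\begin{equation}\label{sizes}
|w_\eps|+|w_{2\eps}|\ls h^2\Phi_\eps(r),\qquad |v_\eps-v_{2\eps}|\ls\eps\,\Phi_\eps(r).
\end{equation}

\emph{Step 3: the norms.} Suppose that $\phi$ is supported in $\{hr<\delta\}$ and $|\phi|\le\Phi_\eps(r)$. For $p\in\{2,p_c\}$ the exponent $\frac{n-3}2-\frac np$ is negative: it equals $-\frac32$ and $\frac1{p_c}-1$ respectively. So by \eqref{A} and integration in polar coordinates,
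\begin{equation}\label{Aphi}
\|A\phi\|_p\ls\|\phi\one_{r\le1}\|_1+\|\phi\one_{r>1}\|_p\ls\eps^{\frac{n-3}2-\frac np},\qquad p\in\{2,p_c\}.
\end{equation}
Applying $AG_\eps$ to \eqref{green} gives $AG_\eps\delta_y=Av_\eps+G_\eps Aw_\eps$. Therefore
\[
T_\eps\delta_y=A(v_\eps-v_{2\eps})+G_\eps Aw_\eps-G_{2\eps}Aw_{2\eps}.
\]
By \eqref{sizes}, \eqref{Aphi} and \eqref{G2},
\[
\|T_\eps\delta_y\|_{p_c}\ls\eps\cdot\eps^{\frac1{p_c}-1}+\eps^{-1/2}\cdot h^2\eps^{-3/2}=\eps^{1/p_c}+(h/\eps)^2,
\]
uniformly in $y$. The operator $T_\eps$ has the smooth kernel $(T_\eps\delta_y)(x)$, so the lemma follows from Minkowski's inequality.
\end{proof}

We now pass to the fractional resolvent $K$. For $p\ge p_0$ let $X_p$ be the space $L^p(M)$ with the norm
\[
\|u\|_{X_p}=\|u\|_{p_c}+\|u\|_p .
\]
By H\"older's inequality, $\|u\|_s\le\|u\|_{X_p}$ for $p_c\le s\le p$.

\begin{proposition}\label{prop2}
If $p\ge p_0$ satisfies \eqref{range}, then
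\begin{equation}\label{Kbounds}
\|Kf\|_{X_p}\ls h^{-1/2}\|f\|_2\qquad\text{and}\qquad\|K(Wu)\|_{X_p}\ls\|W\|_{n/\al}\|u\|_{X_p}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{decomp} and \eqref{A},
\[
\|Kf\|_{X_p}\ls\|AG_hf\|_{p_c}+\|E(D)f\|_{p_c}+\|E(D)f\|_p .
\]
The first bound in \eqref{Kbounds} follows from \eqref{A}, \eqref{G2} and the case $q=2$ of \eqref{mult}.

For the second bound take $f=Wu$. Since $1<p_0'<p_c'$ and $\frac1{p_0'}-\frac1{p_c}<\frac\al n$, estimates \eqref{Gq} and \eqref{mult} bound the first two terms by a constant times
\[
\|Wu\|_{p_0'}\le\|W\|_{n/\al}\|u\|_{p_0}.
\]
For the third term let $\frac1q=\frac1p+\frac\al n$. The conditions on $p$ give $p_0'\le q\le2$. So \eqref{mult} bounds this term by a constant times $\|Wu\|_q\le\|W\|_{n/\al}\|u\|_p$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Let $u\in\Dom(H_V)$ and $f=(H_V-z)u$. Since $H_V$ is self-adjoint and $\operatorname{Im}z\gs\la^{\al-1}$,
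\begin{equation}\label{L2}
\|u\|_2\ls\la^{1-\al}\|f\|_2\le\|f\|_2 .
\end{equation}
Fix $p\ge p_0$ satisfying \eqref{range}; note that $p_0$ itself does. Split $V$ as in \eqref{split} and put $W=h^\al V_2$, so that $\|W\|_{n/\al}=\|V_2\|_{L^{n/\al}(M)}$. By Proposition \ref{prop2} we can choose the splitting, independently of $\la$, so that $KW$ has norm at most $\frac12$ on both $X_{p_0}$ and $X_p$.

Applying $h^\al K$ to the equation $(P^\al-z)u+V_2u=f-V_1u$ gives
\[
u+K(Wu)=u_0,\qquad u_0=h^\al K(f-V_1u).
\]
We know that $u\in X_{p_0}$, so $u=\sum_{j\ge0}(-KW)^ju_0$. By \eqref{Kbounds} we have $u_0\in X_p$, so the series also converges in $X_p$. Using \eqref{L2}, we find
\[
\|u\|_{X_p}\le2\|u_0\|_{X_p}\ls h^{\al-\frac12}\|f-V_1u\|_2\ls h^{\al-\frac12}\|f\|_2 .
\]
In the original metric this says that, for $p_c\le s\le p$,
\[
\|u\|_{L^s(M)}\ls\la^{\frac12-\al+\frac n2-\frac ns}\|f\|_{L^2(M)}=\la^{1-\al+\sigma(s)}\|f\|_{L^2(M)} .
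\]
For $2\le s\le p_c$ the exponent $\sigma(s)$ is affine in $1/s$, and $\sigma(2)=0$. These cases therefore follow from \eqref{L2} and the case $s=p_c$ by H\"older's inequality. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

In this section $V\in L^{n/\al}(M)\cap\mathcal K_\al(M)$, and all norms refer to the original metric. The Kato condition enters only through the following lemma.

\begin{lemma}\label{lem2}
\textup{(i)} If $e,Ve\in L^1(M)$ and $(P^\al+V)e=\mu e$ as distributions, with $\mu\in\mathbb R$, then $e\in L^\infty(M)$.

\textup{(ii)} Let $\Lambda\ge1$ and $S=m(H_V)$, where $m$ vanishes on $(\Lambda^\al,\infty)$. Then
\[
\|S\|_{L^2(M)\to L^\infty(M)}\ls\Lambda^{n/s}\|S\|_{L^2(M)\to L^s(M)},\qquad 2\le s<\infty,
\]
with a constant independent of $m$ and $\Lambda$.
\end{lemma}

\begin{proof}
For $0<t\le1$ let $Q_t=\int_0^te^{-\tau P^\al}d\tau$, so that
\begin{equation}\label{repro}
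I=e^{-tP^\al}+Q_tP^\al .
\end{equation}
By \eqref{heat2}, $Q_t$ has norm $O(t)$ on $L^\infty(M)$. Its kernel is symmetric, and integrating \eqref{heat} gives
\[
|Q_t(x,y)|\ls\min\big(d_g(x,y)^{\al-n},\ t^2d_g(x,y)^{-n-\al}\big).
\]
The integrable function $U=1+|V|$ satisfies \eqref{kato}. Use the first bound where $d_g(x,y)<\rho$ and the second elsewhere, then let $t\to0$ and afterwards $\rho\to0$. This shows that
\[
\kappa(t):=\sup_{x\in M}\int_M|Q_t(x,y)|U(y)\,dy\longrightarrow0\qquad\text{as }t\to0 .
\]

(i) By \eqref{repro}, $v=e$ solves
\[
v+Q_t\big((V-\mu)v\big)=e^{-tP^\al}e ,
\]
and the right side is bounded. The operator $Q_t(V-\mu)$ has norm at most $(1+|\mu|)\kappa(t)$ on $L^\infty(M)$ and, by the symmetry of the kernel, on $L^1(U\,dx)$. So for small $t$ the equation has a solution in $L^\infty(M)$, and only one solution in the larger space $L^1(U\,dx)$. Since $e\in L^1(U\,dx)$, it is bounded.

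(ii) The range of $S$ is spanned by finitely many eigenfunctions of $H_V$. By (i), the number $B=\|S\|_{L^2(M)\to L^\infty(M)}$ is finite. Let $\|f\|_{L^2(M)}=1$ and $u=Sf$. Since $H_V$ is bounded below and $H_Vu=SH_V\one_{(-\infty,\Lambda^\al]}(H_V)f$, we have $\|H_Vu\|_{L^\infty(M)}\ls\Lambda^\al B$. By \eqref{repro},
\[
u=e^{-tP^\al}u+Q_t(H_Vu)-Q_t(Vu).
\]
Using \eqref{heat2} and taking the supremum over $f$, we obtain
\[
B\le Ct^{-\frac n{\al s}}\|S\|_{L^2(M)\to L^s(M)}+\big(Ct\Lambda^\al+\kappa(t)\big)B .
\]
Take $t=c\Lambda^{-\al}$, with $c\in(0,1]$ so small that $Cc\le\frac14$ and $\kappa\le\frac14$ on $(0,c]$. The last term is then absorbed by the left side.
\end{proof}

\subsection{Low frequencies}
Let $S=(H_V-z)^{-1}(I-R_\la)$. By Theorem \ref{thm1},
\begin{equation}\label{low}
\|S\|_{L^2(M)\to L^p(M)}\ls\la^{1-\al+\sigma(p)}
\end{equation}
for $2\le p\le p_c$. Lemma \ref{lem2}(ii) with $\Lambda=2\la$ and $s=p_c$ gives \eqref{low} for $p=\infty$, because $\sigma(p_c)+\frac n{p_c}=\sigma(\infty)$. H\"older's inequality gives it for $p_c<p<\infty$. Since $(I-R_\la)u=S(H_V-z)u$, the $L^p(M)$ norm of this part of $u$ is bounded by the first term on the right of \eqref{qm2}.

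\subsection{High frequencies}
For $j\ge1$ let $\Pi_j$ be the spectral projection of $H_V$ for the interval $[(2^j\la)^\al,(2^{j+1}\la)^\al)$. By Lemma \ref{lem2}(ii) with $s=2$ and H\"older's inequality,
\[
\|\Pi_j\|_{L^2(M)\to L^p(M)}\ls(2^j\la)^{n(\frac12-\frac1p)},\qquad2\le p\le\infty .
\]
Consequently
\[
\|R_\la u\|_{L^p(M)}\le\sum_{j\ge1}\|\Pi_ju\|_{L^p(M)}\ls\sum_{j\ge1}(2^j\la)^{n(\frac12-\frac1p)-N}\big\|(I+H_V)^{N/\al}R_\la u\big\|_{L^2(M)} .
\]
The series converges because $N>n/2$, and \eqref{qm2} follows.

If $n=2$ or $3$, then $\al>\frac{2n}{n+1}\ge\frac n2$, so we may take $N=\al$. For $\mu\ge(2\la)^\al$ we have $|z|\le2^{-\al/2}\mu$, and hence $1+\mu\ls|\mu-z|$. When $p=\infty$, the last term in \eqref{qm2} is therefore at most a constant times $\la^{\frac n2-\al}\|(H_V-z)u\|_{L^2(M)}$. Since $\frac n2\le1+\sigma(\infty)$, this gives \eqref{qm} for $p=\infty$ and completes the proof of Theorem \ref{thm2}. \qed

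\subsection{Proof of Corollary \ref{cor}}
Apply \eqref{qm2} to $u=\chi^V_\la f$, with $\la+2$ in place of $\la$. We have $R_{\la+2}u=0$ and, by the spectral theorem,
\[
\|(H_V-(\la+2+i)^\al)u\|_{L^2(M)}\ls(1+\la)^{\al-1}\|f\|_{L^2(M)} .
\]
This proves the first assertion. For the second, $e_\la$ is bounded by Lemma \ref{lem2}(i). Hence
\[
P^\al e_\la=(\la^\al-V)e_\la\in L^{p_0'}(M)\subset H^{-\al/2}(M),
\]
so $e_\la\in H^{\al/2}(M)$. It follows that $e_\la\in\Dom(H_V)$ and $e_\la=\chi_\la^Ve_\la$. \qed

\end{document}
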